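\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{objective}[proposition]{Objective}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\newcommand{\cT}{\mathcal T}\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathcal S}
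\newcommand{\FF}{\mathbb F}\newcommand{\QQ}{\mathbb Q}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fin}{\mathrm{Fin}}\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\yo}{\mathsf y}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Mack}{Mack}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Algebraic models for incomplete equivariant spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algebraic model for rational incomplete Mackey functors and rational incomplete $G$-spectra, for every finite group and every indexing system. Geometric fixed points identify them with presheaves on the category of orbits and \emph{dense} maps, those which factor through no proper transfer. The equivalence is symmetric monoidal, and it also holds $K(n)$- and $T(n)$-locally.

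From this we compute the global dimension of incomplete Mackey functors over every field; it was previously known rationally, for disk-like indexing systems of abelian groups. We also classify, away from the group order, the Tambara functors whose norms form a weak indexing system, and we show that the thick tensor ideals of compact incomplete $G$-spectra do not depend on the indexing system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a finite group. Rational equivariant stable homotopy theory begins with a splitting due to Greenlees--May \cite[App.~A]{GM} and Th\'evenaz--Webb \cite{TW}: a rational $G$-Mackey functor amounts to a representation of $N_G(H)/H$ for each conjugacy class of subgroups $H$. Consequently these Mackey functors form a semisimple category, and every rational $G$-spectrum is a sum of Eilenberg--Mac Lane spectra.

That argument needs every transfer. Spectra indexed on an incomplete universe have only some of them, as do algebras over an $\mathcal N_\infty$-operad. Blumberg--Hill showed that the available transfers form an \emph{indexing system} $I$, and introduced the corresponding $I$-Mackey functors and $I$-spectra \cite{BH15,BH19}. The splitting fails for these, which raises the following problem.

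\begin{objective}\label{objective}
Find an algebraic model for rational $I$-Mackey functors and rational $I$-spectra, and determine its global dimension.
\end{objective}

Barnes--Hill--K\k{e}dziorek \cite{BHK} computed the idempotents of the incomplete Burnside ring, and obtained from them the finest product decomposition of rational $I$-Mackey functors. The factors are not semisimple, and in general they still involve transfers. Recently, Barnes--Bohmann--Hill--K\k{e}dziorek \cite{BBHK} bounded the global dimension for \emph{disk-like} $I$, and used incidence algebras to compute it when in addition $G$ is abelian. To our knowledge, Objective~\ref{objective} has remained open for nonabelian groups and for indexing systems which are not disk-like.

We settle it for all $G$ and $I$. We work in the setting of Stewart \cite{Ste}, who studies equivariant arities as collections closed under self-indexed coproducts over an atomic orbital category. In this setting:
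\begin{enumerate}[label=(\arabic*)]
\item closure under self-indexed coproducts lets us factor any map of orbits through a minimal transfer;
\item atomicity turns sections into summands, as in the sparse decompositions of \cite[\S~3.1]{Ste}, and this makes the factorization unique;
\item the arities of norms need not be closed under ordinary coproducts, so our multiplicative results cover all \emph{weak} indexing systems with one color.
\end{enumerate}

\subsection{Arities and dense maps}
A category $\cT$ is \emph{atomic orbital} if its finite coproduct completion $\FF_\cT$ has pullbacks and every map in $\cT$ with a section is invertible. Throughout, $\cT$ is atomic orbital and equivalent to a finite category, and we call its objects \emph{orbits}. The main example is the orbit category $\cO_G$, for which $\FF_\cT$ is the category of finite $G$-sets.

\begin{definition}[{\cite[Thm~A]{Ste}}]
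A (one-color) \emph{weak indexing category} is a wide, pullback-stable subcategory of $\FF_\cT$ which contains $f\sqcup g$ exactly when it contains $f$ and $g$. It is an \emph{indexing category} if it also contains the fold maps $n\cdot V\to V$ for all $n\ge0$.
\end{definition}

By the cited theorem these are the same data as (weak) indexing systems, with composition corresponding to self-indexed coproducts. We fix an indexing category $I$, and call the maps in its transfer system $\cR=I\cap\cT$ \emph{admissible}. A map lies in $I$ if and only if the maps it induces between orbits are admissible. A non-invertible map of orbits is called \emph{proper}.

\begin{definition}
A map of orbits $\ell\colon A\to B$ is \emph{dense} if it factors through no proper admissible map $U\to B$. We write $\cL\subset\cT$ for the wide subcategory of dense maps.
\end{definition}

We check in Proposition~\ref{factorization} that dense maps compose.

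\begin{example}
Let $\cT=\cO_G$ and $K\le H$. We write $K\to H$ if $G/K\to G/H$ is admissible, and $K\preceq H$ if it is dense. Thus $K\preceq H$ if and only if there is no $K\le J<H$ with $J\to H$. If every map is admissible, then $\cL$ is the groupoid $\coprod_{(H)}B(N_G(H)/H)$. If only isomorphisms are, then $\cL=\cO_G$.
\end{example}

\subsection{The algebraic model}
Let $\Span_I$ be the semiadditive $(2,1)$-category whose morphisms from $Y$ to $X$ are the spans $Y\leftarrow Z\to X$ in $\FF_\cT$ with right leg in $I$ \cite{Bar}. For a presentable additive $\infty$-category $\cC$, we put
\[
\Mack_I(\cC)=\Fun^\times(\Span_I,\cC).
\]
Taking the ordinary category of modules over a commutative ring $k$ gives the $I$-Mackey functors $\Mack_I(k)$. Taking spectra gives the \emph{$I$-spectra} $\Sp_I$; when $I$ contains all maps of finite $G$-sets, these are the genuine $G$-spectra $\Sp^G$ \cite{GuM}, \cite[App.~A]{CMNN}. If $\cT$ has a terminal object and $\cC$ is presentably symmetric monoidal, Day convolution supplies the box (or smash) product.

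For a map $r\colon U\to X$ in $I$ with $U$ an orbit, let $\Gamma_r=\Aut_X(U)$. For $G/K\to G/H$ this is $N_H(K)/K$.

\begin{definition}
We say that $\cC$ is \emph{$I$-tame} if the norm $\Nm\colon Z_{h\Gamma_r}\to Z^{h\Gamma_r}$ of \cite[\S~6.1.6]{HA} is an equivalence for all $r\in\cR$ and all $Z\in\Fun(B\Gamma_r,\cC)$.
\end{definition}

This holds when every $|\Gamma_r|$ is invertible in $\cC$. It also holds for $K(n)$-local and $T(n)$-local spectra, at all primes and finite heights \cite{HS,Kuh}. We prove the following in Section~\ref{model section}.

\begin{maintheorem}\label{model}
There is a geometric fixed point functor
\[
\Phi\colon\Mack_I(\cC)\longrightarrow\Fun(\cL^\op,\cC),
\]
which is an equivalence whenever $\cC$ is $I$-tame. Its inverse is then given by
\[
(\Psi N)(X)\simeq\prod_{[r\colon U\to X]}N(U)^{h\Gamma_r},
\]
where $r$ runs over isomorphism classes of maps in $I$ from an orbit to $X$. Moreover:
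\begin{enumerate}[label=(\alph*)]
\item if $\cT$ has a terminal object and $\cC$ is presentably symmetric monoidal, then $\Phi$ is symmetric monoidal for the pointwise tensor product;
\item if $\cC=\Mod_k$, then $\Phi$ is an equivalence if and only if every $|\Gamma_r|$ is a unit in $k$.
\end{enumerate}
\end{maintheorem}

In particular, rational $I$-spectra have the algebraic model
\begin{equation}\label{rational}
\Sp_{I,\QQ}\simeq\Fun(\cL^\op,\mathcal D(\QQ))\simeq\mathcal D(\Mack_I(\QQ)),
\end{equation}
and for $\cT=\cO_G$ the $\mathbb E_\infty$-rings in it are $\cL^\op$-diagrams of rational $\mathbb E_\infty$-rings.

\subsection{Global dimension}
Let $\cT=\cO_G$. The relation $\preceq$ is a partial order on subgroups, and we write $(K,H)_I=\{J\mid K\prec J\prec H\}$ for its open intervals. The next theorem, proved in Section~\ref{homological section}, completes Objective~\ref{objective}.

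\begin{maintheorem}\label{dimension}
Let $G$ be a finite group, $I$ an indexing category and $k$ a field. If the characteristic of $k$ divides $|G|$, then $\Mack_I(k)$ has infinite global dimension. Otherwise,
\[
\gldim\Mack_I(k)=\max\Bigl(\{0\}\cup\bigl\{n\bigm|\widetilde H_{n-2}\bigl((K,H)_I;k\bigr)\ne0\text{ for some }K\prec H\bigr\}\Bigr).
\]
\end{maintheorem}

For disk-like systems of nilpotent groups this becomes a count of prime factors (Corollary~\ref{nilpotent}). In general the homology is needed: Example~\ref{rp2} gives an indexing system for a cyclic group of odd order with global dimension $3$ over $\QQ$ and $4$ over $\FF_2$.

\subsection{Norms and tensor ideals}
Let $I_m$ be a weak indexing category. As in \cite{BH22} and \cite[\S~2.5]{Ste}, we call $(I,I_m)$ \emph{compatible} if, for each $f\colon X\to Y$ in $I_m$, pullback along $f$ has a right adjoint $\Pi_f$ which takes maps $g\colon Z\to X$ in $I$ to maps $g'\colon\Pi_fZ\to Y$ in $I$. In this situation, let $f'\colon X\times_Y\Pi_fZ\to\Pi_fZ$ be the projection and $e\colon X\times_Y\Pi_fZ\to Z$ the counit.

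\begin{definition}
Let $k\subset\QQ$ be a subring. An \emph{$(I,I_m)$-Tambara functor over $k$} is an $M\in\Mack_I(k)$, with restrictions $f^*$ and transfers $g_+$, together with maps of sets $f_\times\colon M(X)\to M(Y)$ for $f\in I_m$. These must be functorial, satisfy base change against restrictions, and obey the distributive law $f_\times g_+=g'_+f'_\times e^*$.
\end{definition}

When $I_m$ is an indexing category, these are the bi-incomplete Tambara functors of \cite{BH22}. Their norms are far from additive, but they become multilinear in the model. Call a map in $\FF_\cT$ \emph{dense} if it is bijective on orbits and dense on each of them. For $N\colon\cL^\op\to\Mod_k$, put $N\langle X\rangle=\prod_{U\in\Orb(X)}N(U)$; this is contravariant in dense maps.

\begin{definition}\label{algebra}
An \emph{$I_m$-algebra} is a functor $N\colon\cL^\op\to\Mod_k$ with a multilinear map $\mu_f\colon N\langle X\rangle\to N(V)$ for every $f\colon X\to V$ in $I_m$ whose target is an orbit. After extending $\mu$ to all of $I_m$, one target orbit at a time, we require that
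\begin{enumerate}[label=(\roman*)]
\item $\mu_\id=\id$ and $\mu_{gf}=\mu_g\mu_f$; and
\item $\ell^*\mu_f=\mu_{f'}\ell'^*$ whenever $\ell\colon V'\to V$ is dense and $f'\colon X'\to V'$, $\ell'\colon X'\to X$ form a pullback of $f$ and $\ell$.
\end{enumerate}
\end{definition}

Here $\ell'$ is dense by Lemma~\ref{dense pullback}. The remaining two theorems are proved in Section~\ref{multiplicative section}.

\begin{maintheorem}\label{tambara}
Suppose that $(I,I_m)$ is compatible and that every $|\Gamma_r|$ is a unit in $k\subset\QQ$. Then $\Phi$ is an equivalence from $(I,I_m)$-Tambara functors over $k$ to $I_m$-algebras. If $I_m$ is an indexing category, the latter are the functors to commutative $k$-algebras from the category of orbits and isomorphism classes of spans $A\leftarrow B\to C$ of orbits, with left leg in $\cL$ and right leg in $I_m$.
\end{maintheorem}

Integrally $\Phi$ is not an equivalence in general, but it still detects tensor ideals. This carries the classification of Balmer--Sanders \cite{BS} over to every indexing system.

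\begin{maintheorem}\label{ideals}
For $\cT=\cO_G$, the functor $i_!\colon\Sp_I\to\Sp^G$ which adjoins the missing transfers induces a bijection on thick tensor ideals of compact objects, and a homeomorphism of Balmer spectra.
\end{maintheorem}

\subsection{Why dense maps?}
Geometric fixed points are obtained by killing the proper transfers. A restriction map survives this process when it takes proper transfers to sums of proper transfers, and the double coset formula shows that dense maps do so. Theorem~\ref{model} says that nothing else survives.

Several ingredients have precedents. On the subgroup lattice, $\preceq$ is the left class of the weak factorization system which Franchere--Ormsby--Osorno--Qin--Waugh attach to a transfer system \cite{FOOQW}. Equivalences proved by triangularity are familiar from theorems of Dold--Kan type \cite{Hel,LS} and from rational global functors \cite[\S~4.5]{Sch}. When all transfers are present, $\Psi\Phi$ is Th\'evenaz's twin functor \cite{The}, whose norms appear in the ghost construction of \cite{Ghost}. In that case the $K(n)$-local splitting is due to Glasman \cite{Gla}, and rational ring spectra with norms were described by Wimmer \cite{Wim} and Tigilauri \cite{Tig}. Finally, the formula in Theorem~\ref{dimension} is the known one for the incidence algebra of a poset \cite{Cib}; the idea of bringing incidence algebras to this problem belongs to \cite{BBHK}.

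\subsection{Notation and conventions}
We write $X^A=\Hom(A,X)$ for $A$ an orbit and $X\in\FF_\cT$, and $\Phi^AM=(\Phi M)(A)$. For a finite set $Z$ and $c\in\cC$, we put $Z\cdot c=\bigoplus_Zc$. The $\infty$-category of $\mathbb E_\infty$-monoids in spaces is $\CMon=\Fun^\times(\Span(\Fin),\mathrm{Spaces})$. The empty poset has $\widetilde H_{-1}=k$. Incomplete spectra always means spectral Mackey functors; we make no comparison with point-set models.

\section{Geometric fixed points}\label{model section}
In \S\ref{dense subsection} we show that dense and admissible maps form a factorization system. We use it in \S\ref{adjunction subsection} to construct $\Phi$ and its right adjoint, and prove Theorem~\ref{model} in \S\ref{proof subsection}. Explicit formulas for Mackey functors in modules follow in \S\ref{formula subsection}.

\subsection{Dense maps vs admissible maps}\label{dense subsection}
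We start with three consequences of atomicity.

\begin{lemma}\label{atomic}
Let $V$ be an orbit.
\begin{enumerate}[label=(\alph*)]
\item Sections of a map $X\to V$ correspond bijectively to the orbits of $X$ which map isomorphically to $V$.
\item Two maps $f,g\colon U\to U'$ in $\cT_{/V}$ are equal if they agree after precomposition with some map of orbits $A\to U$.
\item Every endomorphism in $\cT_{/V}$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
A section lands in one orbit $W$, and $W\to V$ is then invertible by atomicity. This gives (a). For (b), the sections $(\id,f)$ and $(\id,g)$ of $U\times_VU'\to U$ agree on $A$, so they land in the same orbit and are equal by (a). For (c), finiteness implies that any endomorphism has an idempotent positive power $e$. Then $e\circ e=\id\circ e$, so $e=\id$ by (b).
\end{proof}

By (c), existence of a map partially orders the finite set of isomorphism classes of orbits over any $X\in\FF_\cT$, and proper maps give strict inequalities.

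\begin{proposition}\label{factorization}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every map of orbits is a dense map followed by an admissible map.
\item A map of orbits $\ell\colon A\to B$ is dense if and only if $X^B\to X^A\times_{Y^A}Y^B$ is bijective for every $X\to Y$ in $I$. In particular, dense maps form a subcategory containing the isomorphisms.
\item For $X\in\FF_\cT$, composition gives an isomorphism of presheaves on $\cL$,
\[
\coprod_{[r\colon U\to X]}\cL(-,U)/\Gamma_r\xrightarrow{\ \sim\ }X^{(-)},
\]
and each $\Gamma_r$ acts freely on $\cL(-,U)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Among the factorizations $A\to U\to B$ with $U\to B$ admissible, choose one with $U$ minimal. If $A\to U$ factors through an admissible $U'\to U$, then $U'\to B$ is admissible, so $U'\to U$ is invertible by minimality.

(b) Suppose that $\ell$ is dense. Given $y\in Y^B$, let $Z=B\times_YX$. Lifts of $y$ to $X$ are sections of $Z\to B$, and lifts of $y\ell$ are maps $A\to Z$ over $B$. A map of the latter kind lands in an orbit $W$ with $W\to B$ admissible, and hence invertible. So both sets of lifts are identified with the set of orbits of $Z$ mapping isomorphically to $B$.

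Conversely, suppose that $\ell=ru$ with $r\colon U\to B$ admissible. The bijection for $r$, applied to $(u,\id_B)$, produces a section of $r$. Thus $r$ is invertible.

(c) Surjectivity is (a). If $r\ell=r'\ell'$, then (b) provides a unique $d\colon U\to U'$ with $d\ell=\ell'$ and $r'd=r$. By symmetry and uniqueness, $d$ is invertible. Hence the composite determines $[r]$, and it determines $\ell$ up to a unique element of $\Gamma_r$.
\end{proof}

\subsection{The adjunction}\label{adjunction subsection}
We use two standard facts. First, the span category of a category with a pullback-stable wide subcategory of forward maps is functorial in this pair, and preserves products of pairs \cite[\S~2]{HHLN}. Second, a presentable additive $\cC$ satisfies $\CMon\otimes\cC\simeq\cC$ \cite{GGN}.

\begin{construction}\label{phi}
For a category $\cE$ with pullbacks, declare the forward maps of $\Fun(\cL^\op,\cE)$ to be the natural transformations whose naturality squares are cartesian. Declare the forward maps of $\cL^\op$ to be the isomorphisms. Evaluation $\Fun(\cL^\op,\cE)\times\cL^\op\to\cE$ preserves pullbacks of forward maps, so it induces a functor
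\[
\Span(\Fun(\cL^\op,\cE))\longrightarrow\Fun(\cL,\Span(\cE)).
\]
This is natural in $\cE$ and both sides preserve products in $\cE$. It is therefore symmetric monoidal for $\cE=(\Fin,\times)$.

The functor $X\mapsto X^{(-)}$ preserves finite coproducts and all limits which exist. By Proposition~\ref{factorization}(b), it takes $I$ to forward maps. Composing, passing to opposites and applying the Yoneda embedding, we obtain a functor which preserves finite coproducts,
\[
\varphi\colon\Span_I^\op\longrightarrow\Fun(\cL^\op,\CMon).
\]
Its value $\varphi(X)(A)$ is the groupoid of finite sets over $X^A$, which is the free $\mathbb E_\infty$-monoid on $X^A$. A span $Y\leftarrow Z\to X$ acts by pulling back from $X^A$ to $Z^A$ and pushing forward to $Y^A$.

We extend $\varphi$ by colimits to $\mathcal P_\Sigma(\Span_I^\op)$ and tensor with $\cC$. Since $\mathcal P_\Sigma(\Span_I^\op)\otimes\cC\simeq\Mack_I(\cC)$, the result is a colimit-preserving functor $\Phi\colon\Mack_I(\cC)\to\Fun(\cL^\op,\cC)$.
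\end{construction}

If $\cT$ has a terminal object, then $X\mapsto X^{(-)}$ preserves finite products, so $\varphi$ is symmetric monoidal. The universal property of Day convolution then gives Theorem~\ref{model}(a).

\begin{observation}\label{free}
Write $\yo(Y)=\Span_I(Y,-)$. The functor $c\mapsto\yo(Y)\otimes c$ is left adjoint to evaluation at $Y$, so these objects generate $\Mack_I(\cC)$ under colimits. The $\mathbb E_\infty$-monoid $\Span_I(Y,X)$ is free on the groupoid
\[
\cG(Y,X)=\coprod_{[r\colon U\to X]}Y^U/\!\!/\Gamma_r
\]
of spans whose apex is an orbit. Hence
\[
(\yo(Y)\otimes c)(X)\simeq\bigoplus_{[r\colon U\to X]}(Y^U\cdot c)_{h\Gamma_r},
\qquad
\Phi(\yo(Y)\otimes c)\simeq Y^{(-)}\cdot c.
\]
Let $\Psi$ be the right adjoint of $\Phi$. Maps $c\to(\Psi N)(X)$ are the same as maps $X^{(-)}\cdot c\to N$. The quotients in Proposition~\ref{factorization}(c) are by free actions, so they are homotopy quotients. It follows that, for every $\cC$,
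\begin{equation}\label{psi}
(\Psi N)(X)\simeq\prod_{[r\colon U\to X]}N(U)^{h\Gamma_r},
\end{equation}
where projection to the factor $r$ is evaluation at the element $r\in X^U$.
\end{observation}

\subsection{The comparison theorem}\label{proof subsection}
The unit of $\Phi\dashv\Psi$ will be a triangular matrix. We identify its diagonal entries first.

Let $\Gamma$ be a finite group and $Z$ a finite $\Gamma$-set. A finite $\Gamma$-set over $Z$ is a homotopy fixed point of the free $\mathbb E_\infty$-monoid on $Z$, so it determines a map $c\to(Z\cdot c)^{h\Gamma}$. The free transitive $\Gamma$-sets over $Z$ form the groupoid $Z/\!\!/\Gamma$. Taking the colimit over this groupoid yields a map
\[
\nu_Z\colon(Z\cdot c)_{h\Gamma}\longrightarrow(Z\cdot c)^{h\Gamma},
\]
natural in $Z$.

\begin{lemma}\label{norm}
The map $\nu_Z$ agrees with $\Nm$ up to an automorphism of its source.
\end{lemma}
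\begin{proof}
For $Z=\Gamma$, it is the equivalence $c\simeq(\Gamma\cdot c)^{h\Gamma}$ given by the diagonal, and $\Nm$ is an equivalence too. The functor $Z\mapsto(Z\cdot c)_{h\Gamma}=\colim_{Z/\!\!/\Gamma}c$ is left Kan extended from the full subcategory on the free orbit. Natural transformations out of it are therefore determined by their restrictions to that subcategory. So $\nu\simeq\Nm\circ\,\alpha$, where $\alpha$ is the Kan extension of the automorphism $\Nm^{-1}\nu$ defined there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Suppose that $\cC$ is $I$-tame. By \eqref{psi}, $N(V)$ is a factor of $(\Psi N)(V)$, so $\Psi$ is conservative. It thus suffices to prove that the unit $\eta\colon\id\to\Psi\Phi$ is an equivalence. Colimits in $\Mack_I(\cC)$ are pointwise, and $(-)^{h\Gamma_r}\simeq(-)_{h\Gamma_r}$, so $\Psi$ preserves colimits. We may therefore restrict attention to the generators $\yo(Y)\otimes c$.

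By Observation~\ref{free}, the unit at $X$ is a matrix
\begin{equation}\label{matrix}
\eta\colon\bigoplus_{[r'\colon U'\to X]}(Y^{U'}\cdot c)_{h\Gamma_{r'}}\longrightarrow\prod_{[r\colon U\to X]}(Y^U\cdot c)^{h\Gamma_r}.
\end{equation}
It is induced by the effect of $\varphi$ on spans. Explicitly, its $(r,r')$ entry comes from the functor which sends $Y\leftarrow U'\xrightarrow{r'}X$ to the finite $\Gamma_r$-set $\Hom_X(U,U')$ over $Y^U$.

If there is no map $U\to U'$ over $X$, this functor is constant at the empty set, so the entry is null. By Lemma~\ref{atomic}(c), the matrix is triangular. If $r=r'$, then $\Hom_X(U,U)=\Gamma_r$ and the entry is $\nu_{Y^U}$, which is an equivalence by Lemma~\ref{norm}. Since $\cC$ is additive, $\eta$ is an equivalence.

Part (a) was proved above, so only the necessity in (b) remains. For $\cC=\Mod_k$ and $c=k$, both sides of \eqref{matrix} are free modules with bases indexed by the pairs of a class $[r]$ and a $\Gamma_r$-orbit in $Y^U$. The map $\nu$ sends the class of $z$ to its orbit sum times the order of its stabilizer. So $\det\eta$ is the product of these orders. For $r\colon U\to V$ and $X=Y=V$, the element $r\in Y^U$ has stabilizer $\Gamma_r$. If $\Phi$ is an equivalence, then $\det\eta$ is a unit, and so is $|\Gamma_r|$.
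\end{proof}

\subsection{Formulas in modules}\label{formula subsection}
Let $\cC=\Mod_k$. By Observation~\ref{free}, an element $m\in(\Psi N)(X)$ is a family of elements $m_x\in N(A)$, indexed by the maps $x\colon A\to X$ from orbits, such that $m_{x\ell}=\ell^*m_x$ for dense $\ell$. The structure maps are
\begin{equation}\label{structure}
(f^*m)_x=m_{fx},\qquad(g_+m)_y=\sum_{gx=y}m_x.
\end{equation}

\begin{proposition}\label{brauer}
The module $\Phi^VM$ is the quotient of $M(V)$ by the images of the proper transfers. The unit is given by $\eta(m)_x=[x^*m]$, and the counit by $[m]\mapsto m_\id$.
\end{proposition}
\begin{proof}
Write $\overline M(V)$ for the quotient. Let $g\colon X\to Y$ lie in $I$, and let $y\colon A\to Y$ be a map from an orbit. Base change expresses $y^*g_+m$ as a sum of transfers from the orbits of $A\times_YX$. By Lemma~\ref{atomic}(a),
\begin{equation}\label{sections}
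[y^*g_+m]=\sum_{gx=y}[x^*m]\quad\text{in }\overline M(A).
\end{equation}
The sum is empty if $y$ is dense and $g$ is a proper admissible map. So $\overline M$ is a presheaf on $\cL$, and \eqref{sections} shows that the stated unit is a map of Mackey functors $M\to\Psi\overline M$.

Any map $\theta\colon M\to\Psi N$ satisfies $\theta(m)_x=\theta(x^*m)_\id$. The maps $m\mapsto\theta(m)_\id$ are natural on $\cL$, and they kill proper transfers by \eqref{structure} and atomicity. Hence $\theta$ is induced by a unique map $\overline M\to N$.
\end{proof}

\section{Homological results}\label{homological section}
In this section $\cT=\cO_G$. After an example in \S\ref{warmup}, we prove Theorem~\ref{dimension} in \S\ref{ext subsection}. We evaluate its formula in \S\ref{intervals}.

\subsection{Warmup: the cyclic group of order $p^2$}\label{warmup}
There are five indexing systems for $G=C_{p^2}$.
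\begin{center}
\begin{tabular}{l|l}
proper admissible inclusions & proper dense inclusions\\\hline
none & $e\prec C_p\prec G$\\
$e\to C_p$ & $e\prec G,\quad C_p\prec G$\\
$C_p\to G$ & $e\prec C_p$\\
$e\to C_p,\quad e\to G$ & $C_p\prec G$\\
all & none
\end{tabular}
\end{center}
The second is the only one which is not disk-like. For it, a rational Mackey functor consists of representations $N_e$, $N_{C_p}$ and $N_G$ of $G$, $G/C_p$ and the trivial group, with equivariant maps $N_e\leftarrow N_G\to N_{C_p}$. Its value at $G/C_p$ is $N_{C_p}\oplus N_e^{C_p}$.

\subsection{Extensions between simple objects}\label{ext subsection}
Let $k$ be a field in which $|G|$ is invertible. For $H\le G$, let $S_H\colon\cL^\op\to\Mod_k$ be the regular representation of $N_G(H)/H$ at $G/H$, and zero on orbits not isomorphic to $G/H$. It is semisimple. All endomorphisms in $\cL$ are invertible, so a simple presheaf is supported on a single isomorphism class, and is a summand of some $S_H$.

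\begin{proposition}\label{ext}
For $n\ge1$, there is an isomorphism
\[
\Ext^n(S_H,S_K)\cong\bigoplus_{\substack{gH\in G/H\\K\prec gHg^{-1}}}\widetilde H^{n-2}\bigl((K,gHg^{-1})_I;k\bigr).
\]
\end{proposition}
\begin{proof}
Let $X_n$ be the $G$-set of tuples
\[
\sigma=(gH;\ J_n\prec\dots\prec J_1\prec J_0=gHg^{-1}).
\]
For an orbit $A$, let $B_n(A)$ be the set of $G$-maps $\xi\colon A\to X_n$ such that the stabilizer of each $a\in A$ satisfies $G_a\preceq J_n(\xi(a))$. This is a presheaf on $\cL$. As $J_n$ fixes $\sigma$, we have $B_n(G/K)=\{\sigma\mid K\preceq J_n(\sigma)\}$.

We claim that $kB_n$ is projective. Fix $\sigma\in X_n$, and note that $J_n$ is normal in $G_\sigma$. Suppose that $\xi\in B_n(A)$ has $\xi(a)=\sigma$. Then $a\mapsto eJ_n$ lifts $\xi$ to a dense map $A\to G/J_n$, and the lifts of $\xi$ form a single orbit under $G_\sigma/J_n$. So $B_n$ is a coproduct of presheaves $\cL(-,G/J_n)/(G_\sigma/J_n)$. The linearization of each is a summand of a representable, since $|G|$ is invertible.

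Make $kB_\bullet$ into a complex using the alternating sum of the deletions of $J_1,\dots,J_n$. At $G/K$, it is the sum over the cosets $gH$ with $K\preceq gHg^{-1}$ of the augmented chain complexes of the posets $\{J\mid K\preceq J\prec gHg^{-1}\}$, shifted up by one. Such a poset has a least element unless $K=gHg^{-1}$, when it is empty. Hence $kB_\bullet$ is a projective resolution of $S_H$.

For any presheaf $N$, the space $\Hom(N,S_K)$ is naturally dual to the quotient of $N(G/K)$ by the images of restriction along proper dense maps out of $G/K$. For $N=kB_n$, these images are spanned by the $\sigma$ with $K\prec J_n$, so the quotient has as a basis the $\sigma$ with $J_n=K$. In positive degrees, the quotient complex is therefore the sum of the augmented chain complexes of the intervals $(K,gHg^{-1})_I$, shifted up by two. Its differential to degree zero vanishes. Dualizing gives the result.
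\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
The category $\Mack_I(k)$ consists of the modules over a finite-dimensional algebra. Its global dimension is thus the supremum of the degrees in which there are nonzero $\Ext$ groups between simple objects. When $|G|$ is invertible, the formula follows from Theorem~\ref{model} and Proposition~\ref{ext}.

Now suppose that $k$ has characteristic $p$ dividing $|G|$, and choose $P\le G$ of order $p$. The constant Mackey functor has a subfunctor $M$ with $M(G/H)=|H|\cdot k$. Restriction to $P$ is precomposition with $G\times_P(-)$. It is exact and takes $\yo(Y)\otimes k$ to $\yo(Y|_P)\otimes k$, so it preserves finitely generated projectives. If $M$ had finite projective dimension, its dimension vector $(\dim M(G/P),\dim M(G/e))=(0,1)$ would therefore be an integer combination of the dimension vectors of the indecomposable projectives for $P$.

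These projectives are $\yo(P/P)\otimes k$ and $\yo(P/e)\otimes k$. Indeed, the first has endomorphism ring $k$ or $k[t]/t^2$, the second has endomorphism ring $kP$, and all of these rings are local. Their dimension vectors are $(1,1)$ and $(0,p)$ if $e\le P$ is not admissible, and $(2,1)$ and $(1,p)$ if it is. In neither case is $(0,1)$ an integer combination of the two.
\end{proof}

\subsection{The homology of the intervals}\label{intervals}
We first determine when the topological splitting of Greenlees--May persists.

\begin{corollary}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every rational $I$-spectrum is a sum of shifted Eilenberg--Mac Lane spectra.
\item $\gldim\Mack_I(\QQ)\le1$.
\item Every interval $(K,H)_I$ is totally ordered by $\preceq$.
\end{enumerate}
\end{corollary}
\begin{proof}
Complexes over a hereditary ring are formal, while a nonzero class in $\Ext^2$ defines a complex which is not. So (a) and (b) are equivalent by \eqref{rational}. Totally ordered sets are empty or contractible, so (c) implies (b).

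If (c) fails, choose a smallest interval which is not totally ordered. The elements above any one of its members form a chain, as do those below. Comparability is then transitive, so the interval is a disjoint union of at least two chains. Thus $\widetilde H_0\ne0$, and (b) fails.
\end{proof}

\begin{observation}\label{closure}
The subgroups $J$ with $J\to G$ are closed under intersection, so there is a least one $\overline K$ containing a given $K$. By minimality, $K\preceq\overline K$. If $K\preceq H$, then $\overline K\cap H\to H$ forces $H\le\overline K$, so $\overline K=\overline H$. The components of $\cL$ are therefore indexed by the conjugacy classes of subgroups $J\to G$, as are the factors in \cite{BHK}.

Recall that $I$ is \emph{disk-like} if every admissible inclusion has the form $J\cap H\le H$ with $J\to G$. In this case the converse holds: if $K\le H\le\overline K$, then every such $J$ containing $K$ contains $H$, so $K\preceq H$. Thus, for $I$ disk-like and $K\prec H$, the interval $(K,H)_I$ is the full open interval in the subgroup lattice.
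\end{observation}

The next statement contains the abelian case treated in \cite{BBHK}. Write $\Fr(H)$ for the Frattini subgroup.

\begin{corollary}\label{nilpotent}
Suppose that $G$ is nilpotent, $I$ is disk-like and $|G|$ is invertible in the field $k$. Then $\gldim\Mack_I(k)$ is the largest number of prime factors, counted with multiplicity, of an index $[H:K]$ with $\Fr(H)\le K\le H\le\overline K$.
\end{corollary}
\begin{proof}
Let $K\prec H$. If $\Fr(H)\not\le K$, the inequalities $J\le J\Fr(H)\ge K\Fr(H)$ contract the open interval. Otherwise, $H/K$ is abelian of squarefree exponent. Its subgroup lattice is geometric, of rank the number $n$ of prime factors of $[H:K]$. The proper part of a geometric lattice of rank $n$ has nonzero reduced homology exactly in degree $n-2$ \cite{Fol}.
\end{proof}

Without the disk-like hypothesis, the intervals can have torsion in their homology. We adapt Reisner's example from commutative algebra \cite{Rei}.

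\begin{example}\label{rp2}
Let $G$ be cyclic of order a product of six distinct odd primes, and identify its subgroups with the subsets of a six-element set. Let $\Delta$ be the six-vertex triangulation of $\mathbb{RP}^2$; every pair of vertices spans an edge, and every vertex link is a pentagon. Write $c(H)$ for the union of the minimal non-faces contained in $H$, and declare
\[
K\to H\quad\iff\quad c(H)\subset K\subset H.
\]
This relation is transitive and stable under intersection with any subset, so it is a transfer system. We have $K\preceq H$ exactly when $H=K\cup c(H)$.

If $K$ is a triangle of $\Delta$, then $K\preceq J$ for all $J\supset K$. So $(K,G)_I$ is a hexagon, and the global dimension is at least $3$.

Suppose that $K\prec H$ and $\widetilde H_{n-2}((K,H)_I;k)\ne0$ with $n\ge4$. Then $m=|H\setminus K|\ge4$, so $|K|\le2$ and $K$ is a face. The map $J\mapsto K\cup c(J)$ is a deformation retraction from the poset of non-faces $K\subset J\subsetneq H$ onto $(K,H)_I$. Let $\Lambda$ be the link of $K$ in $\Delta|_H$. Alexander duality in the boundary of the simplex on $H\setminus K$ gives
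\[
\widetilde H_{n-2}((K,H)_I;k)\cong\widetilde H^{m-n-1}(\Lambda;k).
\]
If $|K|=2$, the degree on the right is negative and $\Lambda$ is nonempty. If $|K|\le1$, then $\Lambda$ is nonempty and connected, so $m-n-1\ge1$. This leaves only $m=6$ and $n=4$, where the group is $\widetilde H^1(\mathbb{RP}^2;k)$. Hence $\gldim\Mack_I(\QQ)=3$ and $\gldim\Mack_I(\FF_2)=4$.
\end{example}

\section{Multiplicative results}\label{multiplicative section}
We prove Theorem~\ref{tambara} in \S\ref{norm subsection}, for general $\cT$, by lifting the adjunction $\Phi\dashv\Psi$. In \S\ref{ideal subsection} we return to integral coefficients and prove Theorem~\ref{ideals}.

\subsection{Norms along weak indexing systems}\label{norm subsection}
Let $(I,I_m)$ be compatible. Definition~\ref{algebra} relied on the following lemma.

\begin{lemma}\label{dense pullback}
Let $f\colon X\to V$ lie in $I_m$ and let $\ell\colon V'\to V$ be a dense map of orbits. Then $\ell'\colon X'=V'\times_VX\to X$ is dense.
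\end{lemma}
\begin{proof}
Let $Z\to X$ lie in $I$. Then so does $\Pi_fZ\to V$, and Proposition~\ref{factorization}(b) shows that restriction
\[
\Hom_X(X,Z)=\Hom_V(V,\Pi_fZ)\longrightarrow\Hom_V(V',\Pi_fZ)=\Hom_X(X',Z)
\]
is bijective. Taking $Z=X\sqcup X$ shows that $\ell'$ induces a bijection on the power sets of the sets of orbits, and hence on the sets of orbits. Suppose that one of its components $U'\to U$ factors through an admissible $W\to U$. Taking $Z=W\sqcup(X\setminus U)$ shows that $W\to U$ has a section, so it is invertible.
\end{proof}

\begin{lemma}\label{descend}
If $M$ is a Tambara functor, its norms descend to an $I_m$-algebra structure on $\Phi M$.
\end{lemma}
\begin{proof}
Let $f\colon X\to V$ lie in $I_m$, with $V$ an orbit, and let $g\colon Z\to X$ lie in $I$. Sections of $\Pi_fZ\to V$ correspond to sections of $g$. The distributive law, \eqref{sections} and base change therefore give
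\begin{equation}\label{linearity}
[f_\times g_+m]=\sum_{gs=\id_X}[f_\times s^*m]\quad\text{in }\Phi^VM.
\end{equation}
Let $U$ be an orbit of $X$. First take $Z=X\sqcup W$, where $W\to U$ is proper and admissible. There is one section, so $[f_\times a]$ is unchanged when a proper transfer is added to the $U$-component of $a$. Next take $Z=X\sqcup U$. There are two sections, so $[f_\times a]$ is additive in the $U$-component of $a$.

Since $k\subset\QQ$, we obtain a $k$-multilinear map $\mu_f$. Base change along summand inclusions shows that norms are computed one target orbit at a time. Conditions (i) and (ii) are thus inherited from $M$.
\end{proof}

For the other direction, let $N$ be an $I_m$-algebra. Given $m\in(\Psi N)(X)$ and any map $x\colon X'\to X$ in $\FF_\cT$, write $m_x\in N\langle X'\rangle$ for the tuple of the values of $m$ on the orbits of $X'$. Given $f\colon X\to Y$ in $I_m$ and $y\colon A\to Y$, write $f_y\colon A\times_YX\to A$ and $\tilde y\colon A\times_YX\to X$ for the projections.

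\begin{lemma}\label{ascend}
The formula $(f_\times m)_y=\mu_{f_y}(m_{\tilde y})$ makes $\Psi N$ into a Tambara functor.
\end{lemma}
\begin{proof}
By (ii), the formula is independent of the choice of pullback and satisfies $(f_\times m)_{y\ell}=\ell^*(f_\times m)_y$ for dense $\ell$. So it defines an element of $(\Psi N)(Y)$. The formula continues to hold when $A$ is not an orbit. Base change follows by pasting pullback squares, and functoriality follows in the same way from (i).

For distributivity, let $g\colon Z\to X$ lie in $I$ and let $A$ be an orbit. A lift of $\tilde y$ along $g$ is chosen independently on each orbit of $A\times_YX$. So \eqref{structure} and multilinearity give
\[
(f_\times g_+m)_y=\sum_{gz=\tilde y}\mu_{f_y}(m_z).
\]
By adjunction, the lifts $z$ correspond to the lifts $w\colon A\to\Pi_fZ$ of $y$, and $\mu_{f_y}(m_z)=(f'_\times e^*m)_w$. The sum is therefore $(g'_+f'_\times e^*m)_y$.
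\end{proof}

\begin{proof}[Proof of Theorem~\ref{tambara}]
Lemmas~\ref{descend} and~\ref{ascend} lift $\Phi$ and $\Psi$. The unit and counit of Proposition~\ref{brauer} respect the new structure, because
\[
\eta(f_\times m)_y=[(f_y)_\times\tilde y^*m]=\mu_{f_y}(\eta(m)_{\tilde y})
\qquad\text{and}\qquad
(f_\times m)_\id=\mu_f(m_\id).
\]
They are bijective by Theorem~\ref{model}, which proves the first claim.

Suppose that $I_m$ is an indexing category. The fold maps make each $N(V)$ a commutative $k$-algebra, and restriction along dense maps is multiplicative by (ii). Maps of orbits commute with fold maps, so $\mu_r$ is a ring map for each map of orbits $r$ in $I_m$. Every $f\colon X\to V$ in $I_m$ is a coproduct of such maps followed by a fold map, so
\[
\mu_f(a)=\prod_{U\in\Orb(X)}\mu_{f|U}(a_U).
\]
Conversely, given such rings and ring maps, this formula satisfies (i) and (ii) as soon as they hold for maps of orbits. For those maps, Lemma~\ref{dense pullback} shows that the pullbacks in (ii) are orbits, and the two conditions are the composition law for spans.
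\end{proof}

When $I_m$ is unital, sparse generation \cite[Thm~B]{Ste} shows that the structure of an $I_m$-algebra is determined by finitely many of the operations $\mu_f$.

\begin{example}
Let $G=C_2$, let $I$ contain all maps, and let $I_m$ be the arity support of the little disks operad of the sign representation. Its arities are all finite $e$-sets and the $C_2$-sets with at most one fixed point. The operations of an $I_m$-algebra are generated by those of arities $\emptyset_e$, $2\cdot*_e$, $\emptyset_{C_2}$ and $*_{C_2}\sqcup C_2/e$. The last is invariant under the automorphism of $C_2/e$. Thus a Tambara functor over $\mathbb Z[\frac12]$ amounts to a commutative $\mathbb Z[\frac12]$-algebra $R$ with an involution $a\mapsto\bar a$, and a module over $R/(a-\bar a\mid a\in R)$ with a chosen element.
\end{example}

\subsection{Tensor ideals}\label{ideal subsection}
Let $\cT=\cO_G$ and $\cC=\Sp$, and abbreviate $\yo(Y)\otimes\mathbb S$ to $\yo(Y)$. We follow the isotropy separation argument of the genuine case, avoiding any use of duals.

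\begin{lemma}\label{separation}
For $M\in\Sp_I$ and $V$ an orbit, there is a cofiber sequence
\[
\colim_{U\to V}M(U)\longrightarrow M(V)\longrightarrow\Phi^VM,
\]
where the colimit is taken along transfers, over the full subcategory of proper maps in $\cR_{/V}$.
\end{lemma}
\begin{proof}
The second map is the unit followed by projection to the factor $\id_V$ of \eqref{psi}. For proper $U\to V$, the spectrum of natural transformations from evaluation at $U$ to $\Phi^V$ is $\Phi^V\yo(U)=\Sigma^\infty_+U^V=0$. So the composite is canonically null.

All three terms preserve colimits, so we may take $M=\yo(Y)$, where $M(U)=\Sigma^\infty_+\cG(Y,U)$. The fiber of $\colim_U\cG(Y,U)\to\cG(Y,V)$ over a span $Y\leftarrow W\to V$ is $\colim_U\cR_{/V}(W,U)$. This is contractible if $W\to V$ is proper, and empty otherwise. The components with $W\to V$ invertible form the set $Y^V$, so the cofiber maps by an equivalence to $\Phi^V\yo(Y)=\Sigma^\infty_+Y^V$.
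\end{proof}

By induction on orbits, $M(V)\simeq\Phi^VM$ whenever $\Phi^UM=0$ for all $U$ admitting a proper map to $V$. In particular, $\Phi$ is conservative.

\begin{proposition}\label{localizing}
An $I$-spectrum $M$ lies in the localizing ideal generated by a set $\cS$ if and only if, for all orbits $V$, the spectrum $\Phi^VM$ lies in the localizing subcategory generated by $\Phi^V\cS$.
\end{proposition}
\begin{proof}
The condition is necessary since $\Phi^V$ is symmetric monoidal and preserves colimits. For the converse, extend $\yo$ by colimits to $G$-spaces. Choose a chain of families from $\emptyset$ to $\cO_G$ which adds one isomorphism class at a time. If $\cF\subset\cF'$ is the step which adds $V$, let $E_V$ be the cofiber of $\yo(E\cF)\to\yo(E\cF')$. Then $\Phi^AE_V$ is $\mathbb S$ for $A\cong V$, and zero otherwise. It suffices to show that any $M$ generates the same localizing ideal as the objects
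\[
Q_V=E_V\otimes\yo(V)\otimes\Phi^VM.
\]

Put $M_V=E_V\otimes M$. Then $M_V(V)\simeq\Phi^VM$, which gives a map $\yo(V)\otimes\Phi^VM\to M_V$. Combining it with the diagonal of $V$, we obtain a map $\yo(V)\otimes\Phi^VM\to\yo(V)\otimes M_V$. On $\Phi^V$ this is the shear automorphism of $\Aut(V)\cdot\Phi^VM$. By conservativity,
\[
Q_V\simeq\yo(V)\otimes E_V\otimes M_V,
\]
so $Q_V$ lies in the ideal generated by $M$.

In the other direction, the \v Cech nerve of $V\to *$ exhibits $E_V\otimes M_V$ as the geometric realization of $\yo(V^{\times(\bullet+1)})\otimes E_V\otimes M_V$, as one checks on $\Phi^V$. So $E_V\otimes M_V$ lies in the ideal generated by $Q_V$. Finally, the unit is a finite extension of the $E_V$, so $M$ is a finite extension of the objects $E_{V'}\otimes M_V$. These vanish unless $V'\cong V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideals}]
The functor $i_!$ is left Kan extension along the inclusion of span categories. It is symmetric monoidal and takes $\yo(Y)$ to $\yo(Y)$, so it preserves compact objects. By Construction~\ref{phi}, $\Phi^Vi_!\simeq\Phi^V$.

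Let $\cS$ be a thick tensor ideal of compact $I$-spectra, and let $M$ be compact with $i_!M$ in the thick ideal generated by $i_!\cS$. By Proposition~\ref{localizing}, $M$ lies in the localizing ideal generated by $\cS$. This is also the localizing subcategory generated by $\cS$, whose compact objects are exactly $\cS$ \cite{Nee}. So every thick ideal is a preimage under $i_!$.

Now let $M$ be a compact genuine $G$-spectrum. Then $M\oplus\Sigma M$ has class zero in $K_0$, so it is a finite $G$-spectrum \cite{Tho}. It is therefore a desuspension, by an invertible representation sphere, of the suspension spectrum of a finite pointed $G$-CW complex \cite[Ch.~I]{LMS}. Hence $M$ generates the same thick ideal as the image under $i_!$ of a compact $I$-spectrum, and taking preimages is injective on thick ideals.

The same fact shows that primality can be tested on objects in the image of $i_!$, and that their supports exhaust the basic closed sets. So the bijection restricts to a homeomorphism of Balmer spectra.
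\end{proof}

\subsection{Questions and future directions}
Theorem~\ref{tambara} concerns Tambara functors only. We have not proved its analogue for ring spectra with norms, which is known rationally when $I$ contains all maps and $I_m$ is an indexing category \cite{Wim,Tig}.

\begin{question}
Are rational $I$-spectra with $I_m$-indexed norms equivalent to homotopy coherent $I_m$-algebras in $\mathcal D(\QQ)$?
\end{question}

Among disk-like systems, Observation~\ref{closure} shows that adding transfers only removes intervals, so it cannot raise the global dimension. In general it can also change the intervals.

\begin{question}
Does $I\subset I'$ imply $\gldim\Mack_{I'}(\QQ)\le\gldim\Mack_I(\QQ)$?
\end{question}

\end{document}
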